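# Large gap asymptotics for the thinned sine, Airy and Bessel processes from a pair of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bothner, Its and Prokhorov on the tails of the thinned sine, Airy and Bessel determinants, including the constant terms and error bounds. One Hilbert space argument covers all three kernels. It uses no Riemann–Hilbert problem, Painlevé connection formula or Fisher–Hartwig theorem.

## 1. Introduction

Let
$$K_{\sin}(x,y)=\frac{\sin(x-y)}{\pi(x-y)},\qquad K_{\rm Ai}(x,y)=\int_0^\infty {\rm Ai}(x+z){\rm Ai}(y+z)\,dz,$$
$$K_\alpha(x,y)=\frac14\int_0^1J_\alpha(\sqrt{xz})J_\alpha(\sqrt{yz})\,dz\qquad(\alpha>-1).$$
These kernels describe the bulk, soft edge and hard edge of the complex Wishart ensemble. If each point is kept independently with probability $\gamma$, the gap probabilities are
$$F_B(t)=\det(1-\gamma K_{\sin})_{L^2(-t,t)},\quad F_S(t)=\det(1-\gamma K_{\rm Ai})_{L^2(t,\infty)},\quad F_H(t,\alpha)=\det(1-\gamma K_\alpha)_{L^2(0,t)}.$$
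With $G$ the Barnes function, put
$$v=-\log(1-\gamma),\qquad \beta=\frac v{2\pi},\qquad \mathcal G(\beta)=\log\big(G(1+i\beta)G(1-i\beta)\big).$$

**Theorem 1.** *Fix $\gamma\in[0,1)$ and $\alpha>-1$. Then*
$$\begin{aligned}
\log F_B(t)&=-\frac{2v}\pi t+2\beta^2\log(4t)+2\mathcal G(\beta)+O(t^{-1}),&&t\to+\infty,\\
\log F_S(t)&=-\frac{2v}{3\pi}|t|^{3/2}+\beta^2\log\big(8|t|^{3/2}\big)+\mathcal G(\beta)+O(|t|^{-3/2}),&&t\to-\infty,\\
\log F_H(t,\alpha)&=-\frac v\pi\sqrt t+\beta^2\log\big(4\sqrt t\big)+\frac{\alpha v}2+\mathcal G(\beta)+O(t^{-1/2}),&&t\to+\infty.
\end{aligned}$$
*The remainders are differentiable in $t$.*

This is the main theorem of [BIP] (Theorem 1.7 there), which has the weaker soft-edge remainder $O(|t|^{-3/4})$.

### Earlier proofs

The sine formula is due to Basor and Widom [BW] and to Budylin and Buslaev [BuBu], with the error bound proved in [BDIK]. The Airy formula was conjectured in [BCI] and proved by Bothner and Buckingham [BB]. The Bessel cases $\alpha=\pm\frac12$ were treated in [BEW] by reduction to known Toeplitz-plus-Hankel asymptotics, and general $\alpha$ was treated in [BIP]. Further proofs and extensions are due to Charlier, Claeys and Lenells [C1, C2, CC, CL].

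To my knowledge, all earlier proofs of the Airy formula and the general Bessel formula use Deift–Zhou steepest descent for matrix Riemann–Hilbert problems, with local parametrices built from special functions. Operator methods in the tradition of Landau and Widom [LW] apply very generally, but the results obtained with them, such as [DL, MZ], give the logarithmic term without the constant.

### What is new

The contribution is the proof. We write the Airy and Bessel operators as $PQP$ for two projections. The derivative of the centred log-determinant is then the integral of a density $\rho$, which is a quadratic form in a column of the commutator $[P,Q]$.

Away from two stationary points, one explicit trial function determines $\rho$ with an integrable error. Near those points strong operator convergence suffices, and the limit is computed by Gaussian integrals. The only operator we invert is boundedly invertible by positivity.

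This replaces the three steepest descent analyses of [BIP], their parametrices and small-norm problems, the action integral identities, and the case distinctions in $\alpha$.

### Inputs and credit

Sections 2 and 3 prove Theorem 1 with remainders $o(1)$, using only basic operator theory and classical formulas from [DLMF]. Section 4 upgrades the remainders by integration by parts. It uses the exact differential equations of Tracy and Widom, stated there, and no large gap asymptotics of their solutions.

Several devices are classical: the Hankel factorization of the kernels [TW1, TW2], the algebra of two projections (see [ASS]), Carleman's solution of singular integral equations, the Mellin diagonalization of the Hilbert transform on a half-line (used for the logarithmic term in, for example, [MZ]), and Mehler's formula, of which (12) below is a version. The power function in Lemma 3 also appears in the outer parametrix of [DZ, BIP].

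## 2. Reduction to a pair of projections

The case $\gamma=0$ is trivial, so let $0<\gamma<1$. The substitution $x\mapsto x^2$ turns $K_{-1/2}$ and $K_{1/2}$ into
$$\frac2\pi\int_0^1\cos kx\cos ky\,dk\qquad\text{and}\qquad\frac2\pi\int_0^1\sin kx\sin ky\,dk .$$
These are the restrictions of $K_{\sin}$ to even and odd functions. Hence
$$F_B(t)=F_H(t^2,-\tfrac12)\,F_H(t^2,\tfrac12),$$
and the first formula of Theorem 1 follows from the third. We treat the soft edge (S) and the hard edge (H) together, with the large parameters
$$\text{(S)}\quad n=|t|^{3/2},\ \ s=\tfrac23n;\qquad\qquad\text{(H)}\quad n=\tfrac12\sqrt t,\ \ s=2n .$$

### 2.1 The general statement

Let $P_+$ and $P_-$ be the orthogonal projections of $L^2(\mathbb R)$ onto the Hardy spaces of the upper and lower half-planes. For a function $u$ with $|u|=1$ on $\mathbb R$, put
$$P=P_-,\qquad Q=uP_+\bar u,\qquad K=PQP .$$
Let $\Sigma=\{x+i(|x|-1):x\in\mathbb R\}$, oriented from left to right, and let $\Omega$ be the closed region between $\Sigma$ and $\mathbb R$. The set $\Omega\setminus\{\pm1\}$ has three components: a triangle below $(-1,1)$ and two sectors above the real axis.

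**Proposition 2.** *For large $n$, let $u=u_n$ be holomorphic near $\Omega$, with $K$ of trace class. Assume:*

1. *On $\mathbb R$, $|u|=1$ and $u(-\xi)=\overline{u(\xi)}$.*
2. *Each $u_n$ is bounded on $\Omega$. On $\Sigma$, $|u(\zeta)|\le Ce^{-c\sqrt n\,|\operatorname{Im}\zeta|}$, with $C,c>0$ independent of $n$.*
3. *$u(1+x/\sqrt n)/u(1)\to e^{ix^2}$ in $C^1_{\rm loc}(\mathbb R)$.*

*Then, as $n\to\infty$,*
$$\log\det(1-\gamma K)=-v\operatorname{tr}K+\beta^2\log(8n)+\mathcal G(\beta)+o(1).$$

We prove this in Section 3. First we apply it.

### 2.2 The Airy and Bessel symbols

Make the unitary change of variable $x\mapsto t+x$ in case (S), and $x\mapsto te^{-x}$ in case (H). The operator becomes $H^2$, where $H$ has kernel $k(x+y)$ on $L^2(0,\infty)$ and
$$\text{(S)}\quad k(x)={\rm Ai}(x+t);\qquad\qquad\text{(H)}\quad k(x)=ne^{-x/2}J_\alpha(2ne^{-x/2}).$$
Since $k$ decays exponentially at $+\infty$, $H^2$ is of trace class. By the Fredholm series, the determinants are real-analytic in $t$.

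Put $\nu=(1+\alpha)/2>0$. By [DLMF, 9.5.1 and 10.22.43], the distributional Fourier transform $m(\xi)=\int k(x)e^{-ix\xi}dx$ is
$$\text{(S)}\quad m(\xi)=e^{i(\xi^3/3+t\xi)};\qquad\qquad\text{(H)}\quad m(\xi)=n^{-2i\xi}\frac{\Gamma(\nu+i\xi)}{\Gamma(\nu-i\xi)} .$$
The Fourier transform takes $1_{(0,\infty)}$ to $P$. It takes the operator with kernel $k(x+y)$ on $\mathbb R$ to $\varphi\mapsto m(\xi)\varphi(-\xi)$. So $H^2$ becomes $PmP_+\bar mP$.

Dilations commute with $P_\pm$. Dilating by $\sqrt{|t|}$, respectively $n$, we obtain the operator $K$ of §2.1 with
$$\text{(S)}\quad u(\zeta)=e^{in(\zeta^3/3-\zeta)};\qquad\qquad\text{(H)}\quad u(\zeta)=n^{-2in\zeta}\frac{\Gamma(\nu+in\zeta)}{\Gamma(\nu-in\zeta)} .$$
In particular $0\le K\le1$. The determinants are therefore positive, and the remainders in Theorem 1 are differentiable.

Hypothesis 1 is clear. The only poles of $u$ lie on the positive imaginary axis, outside $\Omega$. Since $u(-\bar\zeta)=\overline{u(\zeta)}$, it suffices to consider $\operatorname{Re}\zeta\ge0$.

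In case (S), $u=e^{in\phi}$ with $\phi=\zeta^3/3-\zeta$. In case (H), apply the reflection formula to the denominator and then Stirling's formula. This gives
$$u(\zeta)=-i\big(e^{i\pi\nu}-e^{-i\pi\nu-2\pi n\zeta}\big)\,e^{in\phi(\zeta)}\big(1+O(1/n)\big),\qquad\phi=2(\zeta\log\zeta-\zeta),$$
uniformly for $|\zeta|\ge\frac12$ and $-\frac\pi2\le\arg\zeta\le\frac\pi4$.

In both cases $\phi'(1)=0$ and $\phi''(1)=2$. So the convergence in hypothesis 3 holds locally uniformly for complex $x$, and hence in $C^1_{\rm loc}$.

In the sector $0\le\arg(\zeta-1)\le\pi/4$ we have $\operatorname{Re}\phi'\ge0$, hence $\operatorname{Im}\phi\ge0$. Thus $u$ is bounded on $\Omega$.

Finally, on the right half of $\Sigma$ write $\zeta=1+(1+i)y$ with $y\ge-1$. As a function of $y$, $\operatorname{Im}\phi$ has a double zero at $0$. Its second derivative is $2\operatorname{Re}\phi''\ge0$, which equals $4$ at $0$. By convexity,
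$$n\operatorname{Im}\phi\ge cn\min(y^2,|y|)\ge c(\sqrt n\,|y|-1).$$
This proves hypothesis 2.

### 2.3 The traces

We have $\operatorname{tr}K=\int_0^\infty xk(x)^2dx$. In case (S), with the Airy functions evaluated at $t$,
$$\operatorname{tr}K=\int_t^\infty(r-t){\rm Ai}(r)^2dr=\tfrac13\big(2t^2{\rm Ai}^2-2t\,{\rm Ai}'^2-{\rm Ai}\,{\rm Ai}'\big).$$
In case (H), with $J=J_\alpha(s)$,
$$\operatorname{tr}K=\int_0^s rJ_\alpha(r)^2\log\frac sr\,dr=\tfrac12\big(s^2J'^2+(s^2-\alpha^2)J^2+sJJ'-\alpha J^2\big)-\alpha\int_0^sJ_\alpha J_{\alpha+1}\,dr .$$
Both identities follow by differentiation, using the Airy and Bessel equations and $sJ'-\alpha J=-sJ_{\alpha+1}$. The last relation also shows that the second right side vanishes at $s=0$ for every $\alpha>-1$.

Put $Z=\sqrt\pi\,|t|^{1/4}{\rm Ai}(t)$, respectively $Z=\sqrt{\pi s/2}\,J_\alpha(s)$, and let a dot denote $d/ds$. Apart from the term with $\int J_\alpha J_{\alpha+1}$, both right sides equal $\frac s\pi(Z^2+\dot Z^2)+O(1/s)$. The standard expansions [DLMF, §§9.7, 10.17] have the form
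$$Z=\cos\theta+\frac as\sin\theta+O(s^{-2}),\qquad\dot Z=-\sin\theta+\frac as\cos\theta+O(s^{-2}),$$
with $a$ and $\theta-s$ constant. So $Z^2+\dot Z^2=1+O(s^{-2})$. Also $\int_0^\infty J_\alpha J_{\alpha+1}\,dr=\frac12$ for $\alpha>-1$ [DLMF, §10.22(iv)]. Hence
$$\text{(S)}\quad\operatorname{tr}K=\frac s\pi+o(1);\qquad\qquad\text{(H)}\quad\operatorname{tr}K=\frac s\pi-\frac\alpha2+o(1).$$
Proposition 2 therefore gives Theorem 1 with remainders $o(1)$.

## 3. Proof of Proposition 2

Put
$$f(x)=\frac{x(1-x)}{1-\gamma x},\qquad b=\frac\beta{\pi\gamma}.$$
Since $\gamma=1-e^{-2\pi\beta}$,
$$\frac d{d\beta}\big[\log\det(1-\gamma K)+v\operatorname{tr}K\big]=2\pi\gamma\operatorname{tr}f(K).\tag{1}$$
We compute $\operatorname{tr}f(K)$. All $O$-constants in this section are uniform in $n$, and in $\beta\in(0,\beta_0]$ for any fixed $\beta_0$.

### 3.1 The density

Let $A=P+Q-1=uP_+\bar u-P_+$. Direct multiplication gives
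$$A^2=PQP+(1-P)(1-Q)(1-P)=1-(P-Q)^2,\qquad(P-Q)A=[P,Q].$$
Thus $0\le A^2\le1$, and $A^2$ commutes with $P$ and, by symmetry, with $Q$. Put
$$R=(1-\gamma A^2)^{-1},\qquad M=R^{1/2}(P-Q)A .$$
Then $\|R\|\le e^v$, $M^*M=f(A^2)$, $M^*=-M$ and $MP=(1-P)M$. The last two identities show that $MP$ and $M(1-P)$ have the same Hilbert–Schmidt norm. Therefore
$$\operatorname{tr}f(K)=\|MP\|_{\rm HS}^2=\tfrac12\|M\|_{\rm HS}^2 .$$

The kernel of $A$ has columns
$$a_\eta(\xi)=A(\xi,\eta)=\frac{1-u(\xi)\overline{u(\eta)}}{2\pi i(\xi-\eta)},$$
which depend continuously on $\eta$ in $L^2$. Define
$$\rho(\eta)=\big\|R^{1/2}(P-Q)a_\eta\big\|^2,\tag{2}$$
so that $\|M\|^2_{\rm HS}=\int\rho$. The antiunitary map $\varphi\mapsto\overline{\varphi(-\xi)}$ commutes with $P$ and $Q$ and sends $a_\eta$ to $a_{-\eta}$. So $\rho$ is even, and
$$\operatorname{tr}f(K)=\int_0^\infty\rho(\eta)\,d\eta.\tag{3}$$

### 3.2 Away from the stationary points

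**Lemma 3.** *If $d=\operatorname{dist}(\eta,\{\pm1\})\ge n^{-1/2}$, then*
$$\rho(\eta)=\frac{2b}{|\eta^2-1|}+O\big(n^{-1/4}d^{-3/2}\big).$$

*Proof.* The idea is that on non-oscillating functions $Q$ acts almost as multiplication by $\chi=1_{(-1,1)}$.

Let $E$ be whichever of the sets $\{|\xi|<1\}$, $\{|\xi|>1\}$ does not contain $\eta$. Put
$$g(\xi)=\frac{1_E(\xi)}{\xi-\eta},\qquad\varepsilon=\frac{n^{-1/4}}d,\qquad\mathcal C\varphi=u\bar\varphi .$$
The antiunitary involution $\mathcal C$ satisfies $\mathcal CP\mathcal C=Q$, and it commutes with $\chi$, $A$ and $R$. For functions, $O(\varepsilon)$ refers to the $L^2$ norm.

*Step 1: a contour estimate.* Call $\varphi$ *admissible* if it extends holomorphically from each of the three intervals of $\mathbb R\setminus\{\pm1\}$ to the adjacent component of $\Omega\setminus\{\pm1\}$, with $(1+|\zeta|)\varphi(\zeta)$ bounded. For such $\varphi$, move the contour to $\Sigma$ in
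$$P\varphi(\xi)=-\frac1{2\pi i}\int_{\mathbb R}\frac{\varphi(\zeta)\,d\zeta}{\zeta-(\xi-i0)} .$$
The pole is crossed exactly when $|\xi|<1$, so
$$(P-\chi)\varphi(\xi)=-\frac1{2\pi i}\int_\Sigma\frac{\varphi(\zeta)\,d\zeta}{\zeta-\xi}.\tag{4}$$
The function $\xi\mapsto1/(\zeta-\xi)$ has norm $\sqrt{\pi/|\operatorname{Im}\zeta|}$. Minkowski's inequality and hypothesis 2 therefore give
$$\int_\Sigma\frac{u(\zeta)\varphi(\zeta)}{\zeta-\xi}\,d\zeta=O(\varepsilon)\qquad\text{whenever }\varphi=O(1/d)\text{ on }\Sigma.\tag{5}$$
Note that $|\zeta-\eta|\ge d/\sqrt2$ on $\Sigma$.

*Step 2: the column of the commutator.* Apply (4) to $a_\eta$. The term containing $u(\zeta)$ is $O(\varepsilon)$ by (5). The other term is evaluated by residues above $\Sigma$:
$$(P-\chi)a_\eta=-\frac1{2\pi i}\,\frac{\chi(\xi)-\chi(\eta)}{\xi-\eta}+O(\varepsilon)=\pm\frac g{2\pi i}+O(\varepsilon).$$
Since $\mathcal Ca_\eta=u(\eta)a_\eta$, we have $(Q-\chi)a_\eta=\overline{u(\eta)}\,\mathcal C(P-\chi)a_\eta$. Subtracting gives
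$$(P-Q)a_\eta=\pm\frac1{2\pi i}\big(g+\overline{u(\eta)}\,\mathcal Cg\big)+O(\varepsilon).\tag{6}$$

*Step 3: the trial function.* With the principal branch, put
$$\mu(\zeta)=\frac{(\zeta-1)(\eta+1)}{(\zeta+1)(\eta-1)},\qquad h(\zeta)=\frac{\mu(\zeta)^{i\beta}-1}{\zeta-\eta},\qquad w=e^{\pi\beta}|\mu|^{i\beta}g .$$
We claim that
$$Rg=w+O(\varepsilon).\tag{7}$$
Here $\mu(\eta)=1$, and $\mu<0$ exactly on $E$. So $h$ is holomorphic off $\overline E$, and its two boundary values on $\mathbb R$ lie in the two Hardy spaces. Let $h_1$ be the one with $\arg\mu=-\pi$ on $E$, and $h_2$ the other. Since $\gamma e^{\pi\beta}=2\sinh\pi\beta$,
$$h_1-h_2=\gamma w,\qquad1_Eh_1=w-g .$$

Let $\Pi$ be the Hardy projection fixing $h_1$. It is $P_-$ if $|\eta|>1$, when $\mu$ preserves the half-planes, and $P_+$ if $|\eta|<1$. In both cases the operator $B=P+\chi-1$ equals $\pm(\Pi+1_E-1)$. Hence $\gamma Bw=\pm h_1$ and $\gamma B^2w=1_Eh_1$. That is,
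$$(1-\gamma B^2)w=g .$$

The functions $\bar w$ and $\bar h_1$ are admissible and $O(1/d)$ on $\Sigma$: continue $|\mu|^{-i\beta}$ as $(-\mu)^{-i\beta}$ from $E$, and as $\mu^{-i\beta}$ from its complement. Also
$$(A-B)\varphi=(Q-\chi)\varphi=\mathcal C(P-\chi)(u\bar\varphi).$$
By (4) and (5), this is $O(\varepsilon)$ for $\varphi=w$ and for $\varphi=h_1$. Therefore
$$g-(1-\gamma A^2)w=\gamma A(A-B)w\pm(A-B)h_1=O(\varepsilon).$$
Applying $R$ proves (7).

*Step 4: evaluation.* On $E$, the substitution $r=-\mu(\xi)$ turns $d\xi/(\xi-\eta)^2$ into $\frac2{|\eta^2-1|}\frac{dr}{(1+r)^2}$ on $(0,\infty)$. Since $\int_0^\infty r^{i\beta}(1+r)^{-2}dr=\pi\beta/\sinh\pi\beta$, we get
$$\|g\|^2=\frac2{|\eta^2-1|}\le\frac2d,\qquad\langle w,g\rangle=\frac2{|\eta^2-1|}\cdot\frac{2\pi\beta}\gamma .$$
By Cauchy's theorem and hypothesis 2,
$$\langle\mathcal Cg,w\rangle=\int_{\mathbb R}ug\bar w=\int_\Sigma ug\bar w=O(\varepsilon^2),$$
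where $g$ and $\bar w$ on $\Sigma$ denote the continuations. Now (2), (6) and (7) give
$$4\pi^2\rho(\eta)=2\langle w,g\rangle+O\big(\varepsilon d^{-1/2}+\varepsilon^2\big).$$
Finally, $\varepsilon\le d^{-1/2}$ because $d\ge n^{-1/2}$. ∎

### 3.3 Passage to the limit

The unitary change of variable $\xi=1+x/\sqrt n$ commutes with $P_\pm$. It follows that
$$\rho_n(y)=n^{-1/2}\rho(1+y/\sqrt n)$$
is the density (2) for the symbol $u(1+x/\sqrt n)/u(1)$. Let $\rho_*$ be the density (2) for the symbol $e^{ix^2}$.

By hypothesis 3, the rescaled operators $Q$ converge strongly. So do the operators $R$, since they are uniformly bounded. For bounded $y$, the rescaled columns $a_y(x)$ converge pointwise and are $O(1/(1+|x|))$, so they converge in $L^2$. Thus $\rho_n\to\rho_*$ pointwise, and boundedly on compact sets.

For $|y|\ge1$ and $y>-\sqrt n$, Lemma 3 says that
$$\rho_n(y)=\frac{2b}{|y|(2+y/\sqrt n)}+O(|y|^{-3/2}).$$
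The main term integrates over this range to $b\log(4n-1)$. So (3) and dominated convergence give
$$\operatorname{tr}f(K)-b\log(4n)\longrightarrow c_*:=\int_{\mathbb R}\Big(\rho_*(y)-\frac b{|y|}1_{|y|>1}\Big)dy.\tag{8}$$
The integral converges absolutely, and the left side is bounded uniformly in $n$ and $\beta\in(0,\beta_0]$.

### 3.4 The constant

Let $\psi=\Gamma'/\Gamma$, and let $\gamma_E$ be Euler's constant.

**Lemma 4.** $c_*=b\,\big[1+\log2-\operatorname{Re}\psi(1+i\beta)\big]$.

*Proof.* Here $u=e^{i\xi^2}$.

*Step 1: diagonalization.* With $D=-i\,d/d\xi$, we have $P=1_{\{D<0\}}$ and $Q=1_{\{D-2\xi>0\}}$. The unitary map
$$V\varphi(x)=\frac{e^{ix^2/4}}{\sqrt{2\pi}}\int e^{ix\xi}\varphi(\xi)\,d\xi$$
takes $D$ to $-x$, and $D-2\xi$ to $2i\,d/dx$. So it takes $P$ to $1_{\{x>0\}}$ and $Q$ to $P_-$. Hence $VA^2V^*$ is the direct sum of the compression of $P_-$ to $L^2(0,\infty)$ and its mirror image on $L^2(-\infty,0)$.

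In the variable $r=\log x$, this compression is convolution with $\frac12\delta_0+\text{p.v.}\,\frac1{4\pi i\sinh(r/2)}$. Its Fourier multiplier is $(1+e^{2\pi\lambda})^{-1}$. Therefore $Vf(A^2)V^*$ has kernel
$$1_{\{xx'>0\}}\,\frac{T(\log(x/x'))}{\sqrt{xx'}},\qquad T(r)=\frac1{2\pi}\int f\Big(\frac1{1+e^{2\pi\lambda}}\Big)e^{i\lambda r}d\lambda.\tag{9}$$
Substituting $X=e^{2\pi\lambda}$ gives
$$T(r)=\frac1{4\pi^2}\int_0^\infty\frac{X^{ir/2\pi}\,dX}{(X+1)(X+e^{-v})}=\frac{1-e^{-i\beta r}}{4\pi i\gamma\sinh(r/2)}.\tag{10}$$

*Step 2: a formula for $\rho_*$.* Let $\varphi_\delta$ be the Gaussian probability density with mean $y$ and variance $\delta$. The columns $a_\eta$ are continuous in $L^2$, with $\|a_\eta\|=O(1+|\eta|)$. So $A\varphi_\delta\to a_y$ as $\delta\downarrow0$, and
$$\langle f(A^2)\varphi_\delta,\varphi_\delta\rangle=\|M\varphi_\delta\|^2\to\rho_*(y).$$
We have $V\varphi_\delta=(2\pi)^{-1/2}e^{ix^2/4+ixy-\delta x^2/2}$. Use (9) and substitute $x=me^{r/2}$, $x'=me^{-r/2}$ with $m,r\in\mathbb R$. With $\Lambda=\delta\cosh r+\frac i2\sinh r$, we obtain
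$$\|M\varphi_\delta\|^2=\frac1{2\pi}\iint T(r)e^{-\Lambda m^2-2iym\sinh(r/2)}dm\,dr=\frac1{2\pi}\int T(r)\sqrt{\frac\pi\Lambda}\,e^{-y^2\sinh^2(r/2)/\Lambda}dr.\tag{11}$$
The last integrand is dominated by $|T(r)|\sqrt{2\pi/|\sinh r|}$. Let $\delta\downarrow0$ and put $\tau=\tanh(r/2)$. With principal square roots,
$$\rho_*(y)=\int_{-1}^1\frac{\omega(\tau)}{\sqrt{\pi i\tau}}\,e^{i\tau y^2}d\tau,\qquad\omega(\tau)=\frac{1-e^{-i\beta r}}{4\pi i\gamma\tau}.\tag{12}$$
The function $\omega$ is bounded and is smooth near $0$, with $\omega(0)=b/2$ and $\omega(-\tau)=\overline{\omega(\tau)}$.

*Step 3: integration.* As $\epsilon\downarrow0$, we have $\int_{|y|>1}e^{-\epsilon y^2}dy/|y|=-\log\epsilon-\gamma_E+o(1)$. So (8) and (12) give
$$c_*-b(\log\epsilon+\gamma_E)+o(1)=\int e^{-\epsilon y^2}\rho_*(y)\,dy=\int_{-1}^1\frac{\omega(\tau)\,d\tau}{\sqrt{\tau^2+i\epsilon\tau}} .$$
The constant $\omega(0)$ contributes
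$$b\operatorname{Re}\big[2\log(\sqrt\tau+\sqrt{\tau+i\epsilon})\big]_0^1=b\log(4/\epsilon)+o(1).$$
Dominated convergence applies to the part with $\omega-\omega(0)$. Hence
$$\frac{c_*}b=\gamma_E+\log4+\int_0^1\Big(\frac{\sin\beta r}{2\beta\tau^2}-\frac1\tau\Big)d\tau .$$
Now $d\tau/(2\tau^2)=-d\big(1/(e^r-1)\big)$. Integrating by parts, the portion of the integral with $r>r_0$ equals
$$\frac{\sin\beta r_0}{\beta(e^{r_0}-1)}-\int_{r_0}^\infty\frac{1-\cos\beta r}{e^r-1}\,dr+\log\frac{\tanh(r_0/2)}{1-e^{-r_0}} .$$
Gauss's formula is $\psi(1+z)+\gamma_E=\int_0^\infty\frac{1-e^{-zr}}{e^r-1}dr$. So the limit as $r_0\downarrow0$ is $1-\gamma_E-\operatorname{Re}\psi(1+i\beta)-\log2$, which proves the lemma. ∎

By (8) and Lemma 4, the right side of (1) equals
$$2\beta\log(8n)+2\beta\big[1-\operatorname{Re}\psi(1+i\beta)\big]+o(1),$$
with an error bounded uniformly for $\beta\in(0,\beta_0]$. Differentiating [DLMF, 5.17.4] gives
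$$(\log G)'(1+z)=\tfrac12\log2\pi-\tfrac12-z+z\psi(1+z),$$
so the second term is $\mathcal G'(\beta)$. Integrating (1) from $\beta=0$, with $\mathcal G(0)=0$ and bounded convergence, proves Proposition 2. ∎

## 4. The error terms

Let $F$ denote $F_S$ or $F_H$, with $\gamma$ and $\alpha$ fixed. It remains to show that
$$\log F=c_0s+c_1\log s+c_2+O(1/s)\tag{13}$$
for *some* constants $c_j$. The expansion already proved identifies them, and $O(1/s)$ is the remainder in Theorem 1. Auxiliary letters in this section are independent of those in Section 3.

### 4.1 The differential equations

**Case (S).** By [TW1, (1.11)–(1.15)], $\frac d{dt}\log F=\int_t^\infty q^2$, where $q$ is real, $q_{tt}=tq+2q^3$, and $q\sim\sqrt\gamma\,{\rm Ai}$ at $+\infty$. Differentiation shows that this integral equals $q_t^2-tq^2-q^4$. Put $x=-t$ and $\sigma(x)=-\frac d{dx}\log F$. Then $\sigma'=q^2$, and
$$\sigma''^2=4\sigma'\,\big[\sigma-\sigma'(x-\sigma')\big].\tag{14S}$$

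**Case (H).** Put $x=t$ and $\sigma(x)=-x\frac d{dx}\log F$. By [TW2, (1.19), (1.21)], $\sigma=\frac14\int_0^xq^2$ for a real function $q$, and
$$(x\sigma'')^2=\sigma'\,\big[(\sigma-x\sigma')(1-4\sigma')+\alpha^2\sigma'\big].\tag{14H}$$

### 4.2 A priori bounds

In both cases $\sigma$ is nonnegative and nondecreasing. Hence $x\sigma(x)\le-\log F_S(-2x)$, respectively $\sigma(x)\log2\le-\log F_H(2x,\alpha)$. We already know that $\log F=O(s)$, so $\sigma=O(\sqrt x)$.

The brackets in (14) are nonnegative wherever $\sigma'>0$. For large $x$ this excludes the value $\sigma'=x/2$ in case (S), and $\sigma'=1/8$ in case (H). By continuity and $\sigma=O(\sqrt x)$, $\sigma'$ eventually stays below that value. The brackets then give
$$x\sigma'\le2\sigma,\qquad\text{respectively}\qquad(x-2\alpha^2)\sigma'\le\sigma .$$
Thus
$$w=\sigma/\sqrt x,\qquad p=2\sqrt x\,\sigma',\qquad m=p-w$$
are bounded as $x\to\infty$.

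The analytic function $\sigma''$ is not identically zero. Otherwise $\sigma=O(\sqrt x)$ would force $\sigma$ to be constant, contradicting $\log F\sim-vs/\pi$. So we may differentiate (14) and cancel $\sigma''$:
$$\text{(S)}\quad\sigma'''=2\sigma-4x\sigma'+6\sigma'^2;$$
$$\text{(H)}\quad2x(x\sigma'')'=\sigma-2x\sigma'-8\sigma\sigma'+12x\sigma'^2+2\alpha^2\sigma' .$$
Set
$$\text{(S)}\quad z=2\sigma'',\ \ \ell=3,\ \ N=2p^2;\qquad\qquad\text{(H)}\quad z=4x\sigma'',\ \ \ell=1,\ \ N=12p^2-16wp .$$
Since $\ell s\frac d{ds}=2x\frac d{dx}$, both cases become
$$\dot w=\frac m{\ell s},\qquad\dot m=z+\frac w{\ell s},\qquad\dot z=-4m+\frac Ns+O(s^{-2}).\tag{15}$$
Equation (14) becomes
$$z^2+4m^2=4w^2+O(1/s),\tag{16}$$
so $z$ is bounded too.

### 4.3 Averaging

Call a function *negligible* if it equals $\dot Y+O(1/s)$ with $Y$ bounded. If $j$ is negligible, integration by parts gives
$$\int_s^\infty j(r)\,r^{-k}\,dr=O(s^{-k}),\qquad k=1,2.\tag{17}$$

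By the third equation of (15), $m$ is negligible. By the first equation and (17), $w=w_\infty+O(1/s)$ for some constant $w_\infty$. Next, (15) and (16) give
$$\frac d{ds}(mz)=z^2-4m^2+O(1/s)=4w_\infty^2-8m^2+O(1/s).$$
So $m^2-w_\infty^2/2$ is negligible. As $N$ is a quadratic polynomial in $w$ and $m$, it is a constant plus a negligible function.

By (15), $\ddot m+4m=N/s+O(s^{-2})$. Hence
$$\frac d{ds}\Big[4\ell w+\frac d{ds}\Big(\frac ms\Big)\Big]=\frac{N-2\dot m}{s^2}+O(s^{-3})=\frac{\text{constant}+\text{negligible}}{s^2}.$$
By (17), there are constants $c'$ and $c''$ such that
$$4\ell w+\frac d{ds}\Big(\frac ms\Big)=c'+\frac{c''}s+O(s^{-2}).$$
Finally, $\frac d{ds}\log F$ equals $-w$ in case (S) and $-2w$ in case (H). Since $m/s=O(1/s)$, one more integration gives (13). This completes the proof of Theorem 1. ∎

## References

- [ASS] J. Avron, R. Seiler, B. Simon, The index of a pair of projections, *J. Funct. Anal.* 120 (1994).
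- [BB] T. Bothner, R. Buckingham, Large deformations of the Tracy–Widom distribution I. Non-oscillatory asymptotics, *Comm. Math. Phys.* 359 (2018); arXiv:1702.04462.
- [BCI] A. Bogatskiy, T. Claeys, A. Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, *Comm. Math. Phys.* 347 (2016).
- [BDIK] T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II, *Oper. Theory Adv. Appl.* 259 (2017).
- [BEW] E. Basor, T. Ehrhardt, H. Widom, On the determinant of a certain Wiener–Hopf + Hankel operator, arXiv:math/0304002.
- [BIP] T. Bothner, A. Its, A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo–Miwa–Ueno differential, *Adv. Math.* 345 (2019); arXiv:1708.06480.
- [BuBu] A. Budylin, V. Buslaev, Quasiclassical asymptotics of the resolvent of an integral convolution operator with a sine kernel on a finite interval, *Algebra i Analiz* 7 (1995).
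- [BW] E. Basor, H. Widom, Toeplitz and Wiener–Hopf determinants with piecewise continuous symbols, *J. Funct. Anal.* 50 (1983).
- [C1] C. Charlier, Exponential moments and piecewise thinning for the Bessel point process, arXiv:1812.02188.
- [C2] C. Charlier, Large gap asymptotics for the generating function of the sine point process, arXiv:1906.11079.
- [CC] C. Charlier, T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, arXiv:1812.01964.
- [CL] C. Charlier, J. Lenells, The hard-to-soft edge transition: exponential moments, central limit theorems and rigidity, arXiv:2104.11494.
- [DL] A. Deleporte, G. Lambert, Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions, arXiv:2405.07796.
- [DLMF] *NIST Digital Library of Mathematical Functions.*
- [DZ] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).
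- [LW] H. Landau, H. Widom, Eigenvalue distribution of time and frequency limiting, *J. Math. Anal. Appl.* 77 (1980).
- [MZ] P. Ma, D. Zheng, Widom asymptotics for spatial compressions of Schrödinger spectral projections, arXiv:2610.29076.
- [TW1] C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994); arXiv:hep-th/9211141.
- [TW2] C. Tracy, H. Widom, Level spacing distributions and the Bessel kernel, *Comm. Math. Phys.* 161 (1994); arXiv:hep-th/9304063.
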